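\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sO}{\mathcal O}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
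\DeclareMathOperator{\Tor}{Tor}

\title{A Short Proof of the Quadratic Count of Twisted Cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We reprove the Levine--Pauli count of twisted cubics on complete
intersections, using two affine charts and localization on a real manifold.
The argument applies over every field and yields a closed formula for the
signature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H_n$ be the component of the Hilbert scheme of $\P^n$ containing the
twisted cubics, and let $\sE_m$ be the bundle on $H_n$ with fiber
$H^0(C,\sO_C(m))$ at $C$. The cubics on a complete intersection of degrees
$m_1,\ldots,m_r$ are the zeros of a section of $\sE:=\bigoplus_i\sE_{m_i}$.
When $\sE$ has rank $\dim H_n=4n$, Ellingsrud and Str{\o}mme \cite{ES} found
their number $N=\deg c_{4n}(\sE)$ by Bott's formula. Levine and Pauli
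\cite{LP} refined $N$ to an Euler number $Q_k$ in the Grothendieck--Witt ring
of a field $k$ of characteristic $\neq2,3$. They determined when $\sE$ is
relatively orientable, expressed the signature $s$ as a sum over fixed points,
and proved that
\begin{equation}\label{eq:LP}
Q_k=s+\tfrac{N-s}{2}\,\HH
+\epsilon_1(\<2\>-1)+\epsilon_2(\<3\>-1)+\epsilon_3(\<6\>-1),
\end{equation}
where $\HH=\<1\>+\<-1\>$ and the $\epsilon_j$ are undetermined constants
independent of $k$.

Our aim is a short proof of these results. It also shows that the
$\epsilon_j$ can be taken to be zero, and it evaluates the sum. Put
$\mu=\prod_i m_i!!$, $d=\sum_i(m_i+1)/2$ and
\begin{gather*}
A(t)=\prod_{i=1}^r m_i\prod_{j=1}^{m_i-1}(m_i-j+jt),\\
B(t)=\prod_{i=1}^r\prod_{j=1}^{(m_i-1)/2}(4j^2-t^2),\qquad
B^*(t)=\prod_{i=1}^r\prod_{j=1}^{(m_i-1)/2}(1-4j^2t^2).
\end{gather*}

\begin{theorem}\label{thm:main}
Let $n\ge4$, let $m_1,\ldots,m_r$ be odd positive integers with
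$\sum_i(3m_i+1)=4n$, and let $k$ be any field.\\[5pt]
1. $H_n$ is smooth and projective over $\Z$. The bundle $\sE$ is relatively
orientable over $k$ if and only if $n+r$ is odd. In that case it has a
relative orientation $\rho$ over $\Z$, unique up to sign, and every relative
orientation over $k$ is $u\rho$ for some $u\in k^\times$.\\[2pt]
2. There is an integer $s$, independent of $k$, such that the Euler number of
$\sE$ with respect to $\rho$ is
\[
Q_k=s+\tfrac{N-s}{2}\,\HH\in\GW(k).
\]
With respect to $u\rho$ it is $\<u\>Q_k$.\\[2pt]
3. With the sign of $\rho$ fixed as in Proposition~\ref{prop:sum}, $s$ is the
Levine--Pauli sum \eqref{eq:sum}. It equals
$\mu(\sigma_1+\sigma_2+\sigma_3-\sigma_4)$, where $\sigma_1,\ldots,\sigma_4$
are the coefficients of $t^{n-3}$ in the power series
\[
\frac{t^{r-1}A(t)}{2(1+t)(3-t)},\quad
\frac{t^{d-1}A(t)}{2(1+t)(1-3t)},\quad
\frac{t^{d}B^*(t)}{(1-t^2)(9-t^2)},\quad
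\frac{t^{r}B(t)}{(1-t^2)(1-9t^2)}.
\]
\end{theorem}

The criterion in \cite{LP} also asks for an even number of $m_i\equiv3\bmod4$.
This follows from $\sum_i(3m_i+1)=4n$, and we use it freely. If some degree is
even the count is hyperbolic (Remark~\ref{rem:even}). For $n\le12$ and all
$m_i\ge3$ the theorem gives the following values, which were obtained by
computer in \cite{LP}.
\begin{center}
\begin{tabular}{|c|c|r|}
\hline
$n$&degrees&$s$\\
\hline\hline
4&(5)&765\\
5&(3,3)&90\\
10&(13)&768328170191602020\\
11&(3,11)&4407109540744680\\
11&(5,9)&313563865853700\\
11&(7,7)&136498002303600\\
12&(3,3,9)&43033957366680\\
12&(3,5,7)&5860412510400\\
12&(5,5,5)&1833366298500\\
\hline
\end{tabular}
\end{center}
As in \cite{LP}, the rank $N$ is the classical number supplied by \cite{ES};
we do not recompute it.

The proof is shorter for three reasons. First, two explicit copies of
$\A^{12}_\Z$ and their translates cover $H_3$. This replaces the deformation
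theory, the invariant-theoretic quotient and its blow-up, and the separate
passage to $\Z[1/6]$. Second, orientability is a question about parities, and
one Koszul complex and one reflection answer it. Third, the signature is a
topological Euler number, so ordinary localization computes it. The fixed
points form two orbits under the Weyl group, which leaves a single relative
sign, and the absence of a pole determines that sign. Thus we need neither
Witt-valued localization nor oriented bases. No result of \cite{LP} is used.

Several ingredients are due to others. Smoothness of $H_3$ over a field is the
theorem of Piene and Schlessinger \cite{PS}, extended to characteristics $2$
and $3$ in \cite{HSS}. Those papers also work with explicit families through
the most degenerate curve, and our second chart is built on a matrix from
\cite[\S3]{ES}. For Gr\"obner families at Borel-fixed points see
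\cite{LR,Ram}. The tangent sequence \eqref{eq:tangent} is from \cite{ES}, and
Lemma~\ref{lem:period} is a case of the expansion of Knudsen and Mumford
\cite{KM}. That an Euler number over $\Z$ is determined by its real and
complex values is a theorem of Bachmann and Wickelgren \cite[\S5]{BW}; we
include a direct proof of the case needed. The fixed curves and their weights
are those found in \cite{LP}, and the final coefficient extraction is like
that of Finashin and Kharlamov \cite{FK} for real $3$-planes. The number $765$
occurs earlier as a virtual count of real cubics on the quintic \cite{PSW}.

\section{Flat families of cubic curves}\label{sec:families}

Let $H_3\subset\Hilb^{3m+1}(\P^3_\Z)$ be the closure of the variety of twisted
cubics over $\Q$. It is integral, projective and flat over $\Z$, and stable
under $\GL_4$. Its generic fiber is geometrically irreducible of dimension
$12$.

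We recall the theorem of Eagon and Northcott \cite{EN} in the form we need.
Let $S=k[x_0,\ldots,x_3]$, and suppose that the maximal minors of a $2\times3$
matrix of linear forms generate an ideal $I$ of height two. Then the matrix
and its minors give an exact sequence
\begin{equation}\label{eq:EN}
0\to S(-3)^2\to S(-2)^3\to I\to0 .
\end{equation}
In particular $\dim(S/I)_m=3m+1$ for $m\ge0$. Such matrices form an open
subscheme $M\subset\A^{24}_\Z$. Their minors define a flat family whose
generic member is a twisted cubic, and hence a morphism $\pi:M\to H_3$.

Consider the saturated ideals
\[
J_0=(x_0^2,x_0x_1,x_1^2),\qquad J_1=(x_0^2,x_0x_1,x_0x_2,x_1^3).
\]
The monomials outside $J_j$ are called \emph{standard}. In either case there
are $3m+1$ of them in each degree $m\ge1$.

\begin{lemma}\label{lem:Borel}
Let $k$ be algebraically closed. Every non-empty closed $\GL_4$-stable subset
of $H_{3,k}$ contains $J_0$ or $J_1$.
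\end{lemma}

\begin{proof}
By Borel's fixed point theorem the subset contains a curve $C$ whose saturated
ideal $I$ is stable under the stabilizer of the flag
$\<x_0\>\subset\<x_0,x_1\>\subset\<x_0,x_1,x_2\>$. Then $I$ is monomial, with
minimal prime $(x_0,x_1)$ and no embedded prime except possibly
$(x_0,x_1,x_2)$. Its $(x_0,x_1)$-primary component is a stable monomial ideal
of multiplicity three, so it is $J_0$ or $(x_0,x_1^3)$. In the first case
$I=J_0$, since the Hilbert polynomials agree. In the second case the component
has Hilbert polynomial $3m$, so on the chart $x_3=1$ the ideal $I$ arises from
it by deleting one minimal monomial. Hence $I=J_1$ or
$I=(x_0,x_1^4,x_1^3x_2)$.

The last curve lies in the plane $x_0=0$, so for $m\gg0$ the forms of degree
$m$ in $x_1,x_2,x_3$ span $H^0(\sO_C(m))$. This is an open condition. If the
curve belonged to $H_3$, the condition would hold for the generic twisted
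cubic. But on a twisted cubic $x_1,x_2,x_3$ satisfy a cubic equation, so these
forms span at most $3m$ dimensions.
\end{proof}

\begin{lemma}\label{lem:coh}
For each geometric point $C$ of $H_3$ and each $m\ge1$, we have
$H^1(\sO_C(m))=0$, and $S_m\to H^0(\sO_C(m))$ is surjective.
\end{lemma}

\begin{proof}
The locus where this fails is closed and stable, so it is enough to treat
$J_0$ and $J_1$. For $J_0$, the sheaf $\sO_C$ is an extension of $\sO_{\P^1}$
by $\sO_{\P^1}(-1)^2$. For $J_1$, it is an extension of the structure sheaf of
a plane cubic by that of a point. Thus $H^1(\sO_C(m))=0$ and
$h^0(\sO_C(m))=3m+1$. As $J_j$ is saturated, the $3m+1$ standard monomials
remain independent on $C$.
\end{proof}

Let $p:\sC\to H_3$ be the universal curve. It follows that for $m\ge1$ the
sheaf $\sE_m:=p_*\sO_\sC(m)$ is locally free of rank $3m+1$, commutes with
base change, and is generated by the forms of degree $m$. Let $U_j\subset H_3$
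be the open subscheme on which the standard monomials for $J_j$ of degrees $2$
and $3$ are bases of $\sE_2$ and $\sE_3$.

\begin{proposition}\label{prop:charts}
For $j=0,1$ there is an isomorphism $\A^{12}_\Z\cong U_j$ sending the origin
to $J_j$. Consequently $H_3$ is smooth over $\Z$.
\end{proposition}

\begin{proof}
We define an ideal $I\subset\Gamma[x_0,\ldots,x_3]$, with $\Gamma$ a
polynomial ring over $\Z$ in twelve parameters. For $j=0$, take general linear
forms $v_1,\ldots,v_6$ in $x_2,x_3$, and let $I$ be generated by the minors of
\[
\begin{pmatrix}x_0+v_1&x_1+v_2&v_3\\v_4&x_0+v_5&x_1+v_6\end{pmatrix}.
\]
For $j=1$ the parameters are $\tau$, $c_1,\ldots,c_8$ and the three
coefficients of a linear form $v$ in $x_1,x_2,x_3$. Put
\begin{gather*}
\ell_0=x_0+v,\qquad \ell_1=x_1+c_1x_3,\qquad \ell_2=x_2+c_2x_3,\\
\alpha=\ell_1+c_3x_3,\qquad \beta=c_4\ell_1+c_5\ell_2+c_6x_3,\qquad
\gamma=c_7\ell_2+c_8x_3 .
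\end{gather*}
Up to sign, the minors of
$\left(\begin{smallmatrix}\ell_0&-\tau\alpha&\ell_2\\
\tau\gamma&\ell_0+\tau\beta&\ell_1\end{smallmatrix}\right)$ are
\[
q_0=\ell_0(\ell_0+\tau\beta)+\tau^2\alpha\gamma,\qquad
q_1=\ell_0\ell_1-\tau\gamma\ell_2,\qquad
q_2=(\ell_0+\tau\beta)\ell_2+\tau\alpha\ell_1 .
\]
Let $I=(q_0,q_1,q_2,q)$, where
$q=\alpha\ell_1^2+\beta\ell_1\ell_2+\gamma\ell_2^2$, and note that
$\tau q=\ell_1q_2-\ell_2q_1$.

The generators of $I$ are monic, and their leading monomials are the
generators of $J_j$; use the reverse lexicographic order for $j=0$ and the
lexicographic order for $j=1$. So the standard monomials span $\Gamma[x]/I$
over $\Gamma$. Each matrix specializes to that of a twisted cubic: take
$v_3=x_2$, $v_4=x_3$, respectively $\tau=c_8=1$, and set the other parameters
to zero. Over the fraction field of $\Gamma$, therefore, $I$ is the ideal of
minors of a point of $M$, and has Hilbert function $3m+1$. Hence the standard
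monomials are a basis of $\Gamma[x]/I$. The family is thus flat, and by
Lemma~\ref{lem:coh} it defines a morphism $\phi:\A^{12}_\Z\to U_j$.

On $U_j$, each generator of $J_j$ is a unique combination of standard
monomials. The coefficients are regular functions on $U_j$. Their pull-backs
to $\Gamma$ include, up to sign, the coefficients of the three minors if
$j=0$, and those of $q_1,q_2,q$ if $j=1$, since all non-leading monomials of
these forms are standard. We claim that these coefficients generate $\Gamma$.
For $j=0$, the terms linear in $x_0,x_1$ have coefficients
\[
v_1+v_5,\quad -v_4;\qquad v_6,\quad v_1;\qquad -v_3,\quad v_2+v_6 .
\]
For $j=1$, the coefficients of $x_0x_3$ in $q_1,q_2$ are $c_1,c_2$, and that
of $x_1^2$ in $q_2$ is $\tau$. Expanding $q$ in $\ell_1,\ell_2,x_3$ gives
$c_3,\ldots,c_8$, and finally $\ell_0=(q_1+\tau\gamma\ell_2)/\ell_1$.

Thus $\phi$ has a left inverse and is a closed immersion. Since $U_j$ is
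integral with generic fiber of dimension $12$, $\phi$ is an isomorphism. By
Lemma~\ref{lem:Borel}, the non-smooth locus of $H_3\to\operatorname{Spec}\Z$
is empty.
\end{proof}

For $n\ge3$, let $V$ be the universal rank four quotient of the space of
linear forms on $\P^n_\Z$, over the Grassmannian $\Gr$ of $3$-planes. Define
$\Phi:H_n\to\Gr$ to be the Zariski locally trivial $H_3$-bundle associated to
$V$. Then $H_n$ is smooth and proper over $\Z$, of relative dimension $4n$,
and so all its geometric fibers are connected. It carries a curve $\sC$ and
bundles $\sE_m$ as before, with $\sE_1=\Phi^*V$. The curve therefore
determines its $3$-plane, also in families, and $H_n\to\Hilb^{3m+1}(\P^n_\Z)$
is a proper monomorphism, that is, a closed immersion. For each field $k$, the
smooth connected scheme $H_{n,k}$ contains the twisted cubics as an open
subset. It is thus their closure, the space considered in \cite{ES,LP}.

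\section{Determinants and relative orientations}

A \emph{relative orientation} of $\sE$ is an isomorphism
$\rho:\det\sE\otimes\omega\cong L^{\otimes2}$, where $L$ is a line bundle and
$\omega$ is the canonical bundle of $H_n$ over the base. The closed fibers of
$H_n$ over $\Z$ are integral principal divisors, so
$\Pic H_n=\Pic H_{n,\Q}$ and we may compute over $\Q$. We write this group
additively and put $\lambda_m=\det\sE_m$ and $h=\lambda_1$. The class $h$ is
the pull-back of the Pl\"ucker class.

\begin{lemma}\label{lem:period}
For $m\ge1$ we have $\lambda_{m+4}\equiv\lambda_m\pmod2$.
\end{lemma}

\begin{proof}
The map $\sC\to\P^n$ is $\GL_{n+1}$-equivariant, so its fibers have dimension
$3n+1$. The curves meeting $\{x_0=x_1=x_2=0\}$ therefore form a closed subset
of $H_{n,\Q}$ of dimension at most $4n-2$. Away from it the Koszul complex of
$x_0,x_1,x_2$ is exact on $\sC$, and by Lemma~\ref{lem:coh} it gives an exact
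sequence
\[
0\to\sE_m\to\sE_{m+1}^3\to\sE_{m+2}^3\to\sE_{m+3}\to0 .
\]
So the third difference of the sequence $(\lambda_m)$ vanishes. Hence so does
the fourth difference, which is $\lambda_{m+4}+\lambda_m$ modulo $2$.
\end{proof}

On $H_3$, let $E$ and $E'$ be the kernels of $\Sym^2V\to\sE_2$ and
$\Sym^3V\to\sE_3$. They are bundles of ranks $3$ and $10$. Let $D$ be the
closed set where $E\otimes V\to E'$ is not surjective. It misses $U_0$. It
meets $U_1$ in the hyperplane $\tau=0$, because $q$ lies in $(q_0,q_1,q_2)$
when $\tau\ne0$, while for $\tau=0$ the $q_i$ are divisible by $\ell_0$ and
$q$ is not. By Lemma~\ref{lem:Borel}, the translates of $U_0$ and $U_1$ cover
each geometric fiber of $H_3$, and each component of $D_{\overline\Q}$
contains $J_1$. Thus $D_\Q$ is an irreducible divisor, and every curve outside
$D$ has a resolution \eqref{eq:EN}. On $H_3\setminus D$, let $F$ be the rank
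two kernel of $E\otimes V\to E'$.

\begin{lemma}[cf.\ {\cite[\S3]{ES}}]\label{lem:tangent}
On $H_3\setminus D$ there is a $\GL_4$-equivariant exact sequence
\begin{equation}\label{eq:tangent}
0\to\sO\to\End E\oplus\End F\to\Hom(F,E\otimes V)\to T_{H_3}\to0 .
\end{equation}
\end{lemma}

\begin{proof}
In local bases of $E$ and $F$, the inclusion $\psi:F\to E\otimes V$ is a local
section of $\pi:M\to H_3$. So $d\pi$ gives a surjection
$\Hom(F,E\otimes V)\to T_{H_3}$. As $\pi$ is invariant under change of bases,
this map is globally defined and kills every $g\psi-\psi g'$ with
$(g,g')\in\End E\oplus\End F$. If $g\psi=\psi g'$ at a geometric point, then
$(g,g')$ induces an endomorphism of degree zero of the ideal $I$ in
\eqref{eq:EN}. Since $I$ has height two, this endomorphism is a scalar, and
$g$ and $g'$ equal that scalar. Exactness now follows from $1-13+24-12=0$.
\end{proof}

\begin{lemma}\label{lem:canonical}
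We have $\omega\equiv(n+1)h\pmod2$.
\end{lemma}

\begin{proof}
The canonical class of $\Gr$ is $-(n+1)$ times the Pl\"ucker class. So it
suffices to show that $\det T_{H_3}$ is the square of a $\GL_4$-equivariant
line bundle over $\Q$. Outside $D$, \eqref{eq:tangent} gives
\[
\det T_{H_3}\cong\det\Hom(F,E)^{\otimes4}\otimes(\det V)^{\otimes6}.
\]
Since $\det F=\det(E\otimes V)\otimes(\det E')^{-1}$ extends equivariantly
across $D$, the right side is the restriction of $K^{\otimes2}$ for an
equivariant line bundle $K$ on $H_3$. The isomorphism is an invariant rational
section $\theta$ of $\det T_{H_3}\otimes K^{\otimes-2}$, with divisor $eD$ for
some integer $e$. We must show that $e$ is even.

The reflection $x_0\mapsto-x_0$ acts on $U_1=\A^{12}$ by
$(\tau,v,c_i)\mapsto(-\tau,-v,c_i)$. It changes the sign of four coordinates,
so it acts trivially on the fiber of $\det T_{H_3}\otimes K^{\otimes-2}$ at
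the origin. This fiber is generated by $\tau^{-e}\theta$, which the reflection
multiplies by $(-1)^e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The number of $m_i\equiv3\bmod4$ is even, so Lemmas~\ref{lem:period}
and~\ref{lem:canonical} give
\[
\det\sE+\omega\equiv(n+r+1)h\pmod 2 .
\]
Over any field, a line in $\Gr$ lifts to $H_n$, because $\Phi$ is proper and
locally trivial and $H_3$ has a rational point. The class $h$ has degree one
on the lift, so it is not divisible by $2$. This proves the criterion, and the
existence of $\rho$ over $\Z$.

The variety $H_{n,k}$ contains $\A^{4n}_k$ as an open subset, so its Picard
group is free on the boundary divisors. Hence $L$ is unique up to isomorphism,
and two relative orientations differ by a global unit. That unit lies in
$k^\times$, and over $\Z$ it is $\pm1$.
\end{proof}

\section{The Euler number over $\Z$}

From now on $n+r$ is odd, and $X=H_n$. We recall the definition of $Q_k$ from
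\cite[\S1]{BW}. The orientation $\rho$ and Serre duality give perfect pairings
\[
H^i(X_k,\textstyle\bigwedge^j\sE^\vee\otimes L)\times
H^{4n-i}(X_k,\bigwedge^{4n-j}\sE^\vee\otimes L)\to k,
\]
and $Q_k$ is their sum, with signs $(-1)^{i+j}$. Replacing $\rho$ by $u\rho$
multiplies it by $\<u\>$. We use two general facts from that paper. In
characteristic $\ne2$, $Q_k$ agrees with the Euler numbers in hermitian
$K$-theory and in Chow--Witt theory \cite[\S1.1]{BW}, so it is the invariant
studied in \cite{LP}. For a section with simple zeros, $Q_k$ is the sum over
the zeros $x$ of $\operatorname{Tr}_{k(x)/k}\<\operatorname{Jac}(x)\>$, the
Jacobian being computed in bases compatible with $\rho$
\cite[Theorem 1.1]{BW}.

\begin{proposition}\label{prop:Z}
For every field $k$ we have $Q_k=s+\frac{N-s}{2}\HH$, where $s$ is the Euler
number of the relatively oriented real bundle $\sE(\R)$ on $X(\R)$.
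\end{proposition}

\begin{proof}
Put $G=\bigwedge^{2n}\sE^\vee\otimes L$. The terms with $(i,j)\ne(2n,2n)$ pair
off into hyperbolic forms, so the Witt class of $Q_k$ is that of
$H^{2n}(X_k,G)$. Let $\Lambda=H^{2n}(X,G)$, with torsion subgroup $\Lambda_0$,
and let $\Lambda'=H^{2n+1}(X,G)$. Grothendieck duality over $\Z$ and the
universal coefficient theorem give exact sequences
\begin{gather*}
0\to\Ext(\Lambda',\Z)\to\Lambda\to\Hom(\Lambda,\Z)\to0,\\
0\to\Lambda\otimes k\to H^{2n}(X_k,G)\to\Tor(\Lambda',k)\to0 .
\end{gather*}
By the first, the symmetric form on $\Lambda/\Lambda_0$ is unimodular, and
$\Lambda_0$ is isomorphic to the torsion of $\Lambda'$. By the second,
$\Lambda\otimes k$ then has codimension $\dim(\Lambda_0\otimes k)$. It is
orthogonal to $\Lambda_0\otimes k$, so it is the full orthogonal complement of
this isotropic subspace. Hence $H^{2n}(X_k,G)$ is Witt equivalent to
$(\Lambda/\Lambda_0)\otimes k$.

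The signature is an isomorphism $W(\Z)\to\Z$ \cite[Chapter II, \S4]{MH}. So
the Witt class of $Q_k$ is $s\<1\>$, with $s$ independent of $k$. The rank of
$Q_k$ is an Euler characteristic, also independent of $k$, and rank and Witt
class determine an element of $\GW(k)$.

To identify the two integers, take $k=\R$. As $\sE$ is globally generated, a
general real section has only simple zeros on $X(\C)$. There are $N$ of them.
A conjugate pair contributes $\HH$, and a real zero contributes the sign of
its Jacobian. So the rank is $N$ and $s$ is the real Euler number.
\end{proof}

This proves Theorem~\ref{thm:main}(2).

\begin{remark}\label{rem:even}
Suppose instead that $m_1$ is even and that $\sE$ has a relative orientation
over $k$. Decompose $G$ according to the parity of the exterior degree in
$\sE_{m_1}^\vee$. Since $\sE_{m_1}$ has odd rank, both summands are isotropic,
and $Q_k=\frac N2\HH$.
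\end{remark}

\section{Counting real twisted cubics}

\subsection{Localization}
Let a compact torus $T$ act with finitely many fixed points on a closed
manifold $Y$ of even dimension. Let $W$ be an equivariant real vector bundle
of even rank, with an orientation of $\det W\otimes\det TY$. At a fixed point
$y$, orient $W_y$ and $T_yY$ compatibly and put
\[
c(y)=e(W_y)/e(T_yY).
\]
Here $e$ is the Euler class of an oriented representation, which up to sign is
the product of the weights of its two-dimensional summands. Thus $c(y)$ is a
well-defined rational function on $\operatorname{Lie}T$.

\begin{theorem}[Atiyah--Bott \cite{AB}, Berline--Vergne \cite{BV}]
\label{thm:AB}
The sum $\sum_yc(y)$ is a polynomial. If $W$ has rank $\dim Y$, it is the
Euler number of $W$.
\end{theorem}

For non-orientable $Y$ this follows from the usual statement on the
orientation cover.

We take $Y=H_n(\R)$, $W=\sE(\R)$, and the standard maximal torus
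$T=\SO(2)^\nu$ of $\SO(n+1)$. Here $n+1=2\nu+\delta$ with $\delta\in\{0,1\}$,
so that $\delta\equiv r\bmod 2$. The group $\SO(n+1)$ is connected and
therefore preserves the relative orientation. It follows that \emph{the
function $y\mapsto c(y)$ is equivariant for the Weyl group.}

\subsection{Fixed points and weights}
Let $a_1,\ldots,a_\nu$ be the weights of the complex linear forms
$z_i=x_{2i-2}+\sqrt{-1}\,x_{2i-1}$. Write $[a]$ for the real two-dimensional
representation of weight $\pm a$, so that $[0]=2$ and $[a][b]=[a+b]+[a-b]$.
For $i\ne j$, let $\Pi_{ij}$ be the coordinate $3$-plane with coordinates
$z=z_i$, $\bar z$, $w=z_j$, $\bar w$, and put $a=a_i$, $b=a_j$.

\begin{lemma}\label{lem:fixed}
The fixed points of $T$ on $H_n(\R)$ are the curves in the $\Pi_{ij}$ with
ideals
\[
y^0_{ij}=(z^2,\bar z^2,z\bar z),\qquad
y^+_{ij}=(z\bar w,\bar zw,w\bar w),\qquad
y^-_{ij}=(zw,\bar z\bar w,w\bar w),
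\]
where $(i,j)$ runs over the ordered pairs of distinct indices.
\end{lemma}

\begin{proof}
The ideals $y^0_{ij}$ and $y^+_{ij}$ are generated by the minors of
\begin{equation}\label{eq:matrices}
\begin{pmatrix}z&\bar z&0\\0&z&\bar z\end{pmatrix},\qquad
\begin{pmatrix}w&z&0\\0&\bar z&\bar w\end{pmatrix},
\end{equation}
and $y^-_{ij}$ is obtained by exchanging $w$ and $\bar w$. So they are points
of $H_n$, visibly real and fixed.

Conversely, let $C$ be a real fixed point. Its span is some $\Pi_{ij}$, and
its net of quadrics $E$ is a three-dimensional real subrepresentation of
\[
\Sym^2V=[2a]+[2b]+[a+b]+[a-b]+\<z\bar z,w\bar w\> .
\]
So $E$ is spanned by one of the first four summands and a non-zero quadric
$\kappa z\bar z+\kappa'w\bar w$. By symmetry we may assume that the summand is
$\<z^2,\bar z^2\>$ or $\<z\bar w,\bar zw\>$. In the first case $C$ is
supported on the line $z=\bar z=0$, so $\kappa'=0$. In the second case $C$
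lies in a reduced union of four lines, and having degree three it contains one
of the lines $z=\bar z=0$ and $w=\bar w=0$. So $\kappa\kappa'=0$. Thus $C$ is
contained in a curve on the list, and equals it because the Hilbert
polynomials agree.
\end{proof}

For odd $m$ define
\[
f_m=m!!\,b^{\frac{m+1}2}\prod_{|j|\le\frac{m-1}2}(a+2jb),\qquad
g_m=m!!\,a^{\frac{m+1}2}\prod_{j=1}^m\bigl((m-j)a+jb\bigr),
\]
and put
\begin{gather*}
R_0(a,b)=\frac{\prod_if_{m_i}(a,b)}{(a^2-b^2)^2(9a^2-b^2)},\qquad
R_1(a,b)=\frac{\prod_ig_{m_i}(a,b)}{4ab(a+b)^2(a-b)(3a-b)},\\
\Delta_{ij}=(a_ia_j)^\delta\prod_{l\ne i,j}(a_i^2-a_l^2)(a_j^2-a_l^2).
\end{gather*}

\begin{lemma}\label{lem:weights}
We have $c(y^0_{ij})=\pm R_0(a_i,a_j)/\Delta_{ij}$ and
$c(y^+_{ij})=\pm R_1(a_i,a_j)/\Delta_{ij}$.
\end{lemma}

\begin{proof}
At $y^0_{ij}$, a basis of $\sE_m\otimes\C$ consists of the monomials of degree
$m$ in $w,\bar w$, together with $z$ and $\bar z$ times those of degree $m-1$.
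At $y^+_{ij}$, a basis consists of the monomials of degree $m$ in $z,\bar z$,
together with $z^{m-l}w^l$ and $\bar z^{m-l}\bar w^l$ for $1\le l\le m$. So
the Euler classes of $\sE_m$ are $\pm f_m$ and $\pm g_m$.

The tangent space of $\Gr$ is $([a]+[b])(\delta+\sum_{l\ne i,j}[a_l])$, with
Euler class $\pm\Delta_{ij}$. At both points $F=[a]$, as one reads off from
the rows of \eqref{eq:matrices}. Also $E=1+[\eta]$, with $\eta=2a$ and
$\eta=a-b$ respectively. By \eqref{eq:tangent}, the tangent space of the fiber
of $\Phi$ is
\[
FEV-E^2-F^2+1=
[2a+\eta]+[2a-\eta]-[2\eta]-2+\bigl([a]+[a+\eta]+[a-\eta]\bigr)[b].
\]
In the two cases this is
\begin{gather*}
2[a+b]+2[a-b]+[3a+b]+[3a-b],\\
[2a]+[2b]+2[a+b]+[a-b]+[3a-b].
\end{gather*}
The products of these weights are the denominators of $R_0$ and $R_1$.
\end{proof}

\subsection{The signs}
Put $R(a,b)=R_0(a,b)+R_1(a,b)+(-1)^rR_1(a,-b)$.

\begin{proposition}\label{prop:sum}
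Choose the sign of $\rho$ so that $c(y^0_{12})=+R_0(a_1,a_2)/\Delta_{12}$.
Then
\begin{equation}\label{eq:sum}
s=\sum_{i\ne j}\frac{R(a_i,a_j)}{\Delta_{ij}} .
\end{equation}
\end{proposition}

\begin{proof}
Write $c(y^+_{12})=\varepsilon R_1(a_1,a_2)/\Delta_{12}$ with
$\varepsilon=\pm1$. Since $n\ge4$, changing the signs of $x_3$ and $x_n$
defines an element of the Weyl group. It exchanges $y^+_{12}$ and $y^-_{12}$,
fixes $a_1$, sends $a_2$ to $-a_2$, and multiplies $\Delta_{12}$ by
$(-1)^\delta=(-1)^r$. The Weyl group also contains all permutations of the
indices. By equivariance and Theorem~\ref{thm:AB},
\[
s=\sum_{i\ne j}
\frac{R_0(a_i,a_j)+\varepsilon R_1(a_i,a_j)+\varepsilon(-1)^rR_1(a_i,-a_j)}
{\Delta_{ij}} .
\]
The left side is constant. On the right, only $R_0(a_1,a_2)$ and
$R_1(a_1,a_2)$ can have a pole along $a_2=3a_1$. We compare them at
$(a,b)=(1,3)$. There
\[
g_m=(3m)!!,\qquad f_m=(-1)^{\frac{m-1}2}(3m)!! .
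\]
Indeed, in $f_m$ the factor $m!!\,3^{(m+1)/2}$ supplies the odd multiples of
$3$ up to $3m$, and the numbers $|1+6j|$ are the remaining odd numbers. As
$\sum_i(m_i-1)/2$ is even, $R_0$ and $R_1$ have the same non-zero numerator at
this point. Their denominators, with the factor $3a-b$ removed, are $384$ and
$-384$. The poles must cancel, so $\varepsilon=1$.
\end{proof}

\begin{remark}
The six terms of \eqref{eq:sum} belonging to a $3$-plane are exactly the six
quotients in the program of \cite[Appendix A]{LP}. For instance $R_0(a,b)$,
$R_1(a,b)$ and $(-1)^rR_1(a,-b)$ belong to the points called $y_5$, $y_4$ and
$y_2$ there. The orientation in \cite{LP} is assembled from the determinants
of \eqref{eq:EN} and \eqref{eq:tangent} and from monomial bases. These exist
over $\Z$, so that orientation is $\pm\rho$. The overall sign is a convention,
and we have chosen it to match their sum. Theorem~\ref{thm:main}(2) then gives
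\eqref{eq:LP} with all $\epsilon_j=0$.
\end{remark}

\section{A closed formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $P(a,b)=R(a,b)+R(b,a)$. It is homogeneous of degree $2n-6$, and it is a
polynomial by Theorem~\ref{thm:AB} applied to the real points of the fiber of
$\Phi$ over $\Pi_{12}$. We have $R_0(a,-b)=(-1)^dR_0(a,b)$ and
$d\equiv r\bmod2$. So changing the sign of either variable multiplies $R$, and
hence $P$, by $(-1)^r$. Therefore $P=(ab)^\delta\tilde P(a^2,b^2)$, with
$\tilde P$ a symmetric polynomial of degree $2\nu-4$. With $\xi_i=a_i^2$,
\eqref{eq:sum} reads
\[
s=-\frac12\sum_{i,j}
\frac{(\xi_i-\xi_j)^2\tilde P(\xi_i,\xi_j)}
{\prod_{l\ne i}(\xi_i-\xi_l)\prod_{l\ne j}(\xi_j-\xi_l)} .
\]
By Lagrange interpolation, $\sum_i\xi_i^e/\prod_{l\ne i}(\xi_i-\xi_l)$ is $0$
for $0\le e<\nu-1$ and $1$ for $e=\nu-1$. The numerator above has degree
$2\nu-2$, so only its monomial $\xi_i^{\nu-1}\xi_j^{\nu-1}$ contributes. Thus
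$s$ is the coefficient of $a^{n-1}b^{n-1}$ in $-\frac12(a^2-b^2)^2P$. As $P$
is symmetric, this is the coefficient of $t^{n-3}$ in $(1-t^2)P(1,t)$.

Now expand the six terms of $P(1,t)$ as power series. Since $n-3\equiv r\bmod
2$, the terms $(-1)^rR_1(1,-t)$ and $(-1)^rR_1(t,-1)=(-1)^rR_1(-t,1)$
contribute the same as $R_1(1,t)$ and $R_1(t,1)$. Finally, the four series of
the theorem are $(1-t^2)/\mu$ times
\[
2R_1(1,t),\qquad 2R_1(t,1),\qquad R_0(1,t),\qquad -R_0(t,1),
\]
by direct substitution; for the last one we use again that $\sum_i(m_i-1)/2$
is even.
\end{proof}

\appendix
\section{Examples}

For the quintic threefold, $\mu=15$ and $d=3$, so $\sigma_2=\sigma_3=0$. We
have $A(t)=5(24+154t+\cdots)$ and $B(0)=64$. Hence
$\sigma_1=\frac56(154-16)=115$ and $\sigma_4=64$, and $s=15\cdot51=765$. With
$N=317206375$ from \cite{ES},
\[
Q_k=765+158602805\,\HH
\]
over every field. For two cubics in $\P^5$, $\mu=9$, $\sigma_1=26$,
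$\sigma_2=\sigma_3=0$ and $\sigma_4=16$, so $s=90$. With $N=6424326$ this
gives $Q_k=90+3212118\,\HH$.

In the other seven cases of the introduction $n-r=9$ and $d=n-3$. Then
$\sigma_3=1/9$, and the remaining coefficients require expansions only up to
order seven. The results are as follows.
\begin{center}
\begin{tabular}{|c|r|r|r|r|}
\hline
degrees&$\mu$&$\sigma_1+\sigma_3$&$\sigma_2$&$\sigma_4$\\
\hline\hline
(13)&135135&7261037040156&94469319360&1669872214464\\
(3,11)&31185&183254628232&3199569120&45132743424\\
(5,9)&14175&28758353404&541650240&7179096000\\
(7,7)&11025&16104924336&308629440&4032782592\\
(3,3,9)&8505&6663746872&153241632&1757146368\\
(3,5,7)&4725&1637257024&40037760&436995840\\
(5,5,5)&3375&718328764&18360000&193469120\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{AB} M.~F. Atiyah and R.~Bott, \emph{The moment map and equivariant
cohomology}, Topology \textbf{23} (1984), 1--28.

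\bibitem{BW} T.~Bachmann and K.~Wickelgren, \emph{$\A^1$-Euler classes: six
functors formalisms, dualities, integrality and linear subspaces of complete
intersections}, J. Inst. Math. Jussieu \textbf{22} (2023); arXiv:2002.01848.

\bibitem{BV} N.~Berline and M.~Vergne, \emph{Classes caract\'eristiques
\'equivariantes. Formule de localisation en cohomologie \'equivariante},
C. R. Acad. Sci. Paris \textbf{295} (1982), 539--541.

\bibitem{EN} J.~A. Eagon and D.~G. Northcott, \emph{Ideals defined by matrices
and a certain complex associated with them}, Proc. Roy. Soc. Ser. A
\textbf{269} (1962), 188--204.

\bibitem{ES} G.~Ellingsrud and S.~A. Str{\o}mme, \emph{Bott's formula and
enumerative geometry}, J. Amer. Math. Soc. \textbf{9} (1996), 175--193;
arXiv:alg-geom/9411005.

\bibitem{FK} S.~Finashin and V.~Kharlamov, \emph{Abundance of 3-planes on real
projective hypersurfaces}, Arnold Math. J. \textbf{1} (2015), 171--199.

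\bibitem{HSS} K.~Heinrich, R.~Skjelnes and J.~Stevens, \emph{The space of
twisted cubics}, \'Epijournal G\'eom. Alg\'ebrique \textbf{5} (2021), Art.~10.

\bibitem{KM} F.~Knudsen and D.~Mumford, \emph{The projectivity of the moduli
space of stable curves. I}, Math. Scand. \textbf{39} (1976), 19--55.

\bibitem{LR} P.~Lella and M.~Roggero, \emph{Rational components of Hilbert
schemes}, Rend. Semin. Mat. Univ. Padova \textbf{126} (2011), 11--45.

\bibitem{LP} M.~Levine and S.~Pauli, \emph{Quadratic counts of twisted
cubics}, arXiv:2206.05729.

\bibitem{MH} J.~Milnor and D.~Husemoller, \emph{Symmetric bilinear forms},
Springer, 1973.

\bibitem{PSW} R.~Pandharipande, J.~Solomon and J.~Walcher, \emph{Disk
enumeration on the quintic 3-fold}, J. Amer. Math. Soc. \textbf{21} (2008),
1169--1209.

\bibitem{PS} R.~Piene and M.~Schlessinger, \emph{On the Hilbert scheme
compactification of the space of twisted cubics}, Amer. J. Math. \textbf{107}
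(1985), 761--774.

\bibitem{Ram} R.~Ramkumar, \emph{Hilbert schemes with two Borel-fixed points},
arXiv:1907.13335.

\end{thebibliography}

\end{document}
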